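\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\rrr}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the structure theorem\\ for large zero-free subsets of $\zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of $\zp$ is zero-free if none of its non-empty subsets has sum zero.
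For large primes $p$, Deshouillers and Prakash found the cardinality and the
structure of the largest zero-free sets. We give a short proof of their
theorem, which quotes only the Cauchy--Davenport theorem and Parseval's
identity and needs no case analysis. The same proof gives their description of
the zero-free sets of nearly maximal cardinality, with a logarithmic factor
removed.
\end{abstract}

\bigskip

Let $\aaa$ be a finite subset of an abelian group. We write $\aaa^{\sharp}$ for
the set of the sums of its non-empty subsets, and
$\aaa^*=\aaa^{\sharp}\cup\{0\}$. The set $\aaa$ is called {\it zero-free} when
$0\notin\aaa^{\sharp}$, and {\it incomplete} when $\aaa^*$ is not the whole
group.

\medskip

Erd\H os and Heilbronn~\cite{EH} conjectured in 1964 that a zero-free subset of
$\zp$, with $p$ prime, has at most $\sqrt{2p}$ elements. Hamidoune and
Z\'emor~\cite{HZ} reached the bound $\sqrt{2p}+5\ln p$. The exact maximum was
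found for large $p$ by Deshouillers and Prakash~\cite{DP} and, independently,
by Nguyen, Szemer\'edi and Vu~\cite{NSV}. The paper~\cite{DP} also describes
the extremal sets.

Both proofs start from a substantial earlier theorem which gives the rough
shape of a zero-free set. In~\cite{DP} it comes from the work of Deshouillers
and Freiman~\cite{DF,D}, and in~\cite{NSV} from that of Szemer\'edi and
Vu~\cite{SV} on long arithmetic progressions in sumsets. Both proofs end with a
long discussion of cases.

Balandraud~\cite{B1,B2} later obtained the maximal cardinality for every prime
by the polynomial method; his argument does not describe the extremal sets.
Recently Liu~\cite{Liu} and Han, Liu and Zhong~\cite{HLZ} have solved the
related problem of minimizing $\card(\aaa^{\sharp})$ over the zero-free sets of
a given large size in arbitrary finite abelian groups. Their arguments, which
are much longer, have several ideas in common with the one below; see
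Remark~\ref{credit}.

\medskip

Our purpose is to prove the whole theorem of Deshouillers and Prakash,
cardinality and structure, without appeal to an inverse theorem or to a theorem
on progressions in sumsets.

\begin{notat}
For $a\in\zp$, let $\bar a$ be its representative in $(-p/2,p/2]$ and put
$|a|_p=|\bar a|$. For $\aaa\subset\zp$ and $d\in\zp$, put
$\bar\aaa=\{\bar a: a\in\aaa\}$ and $d\cdot\aaa=\{da:a\in\aaa\}$. The image of
$[x,y]\cap\Z$ in $\zp$ is written $[x,y]_p$. The cardinality of a set $X$ is
$\card(X)$ or $|X|$. The constants implied by $O$, $\ll$ and $\gg$ are absolute.
\end{notat}

\begin{exam}\label{exam}
Let $3\le k<p/2$ and $k(k+1)/2\le p+1$. The sums of the non-empty subsets of
$\{-2,1,3,4,\dots,k\}$ are non-zero and lie in $[-2,p-1]$. Hence $\zp$ has a
zero-free subset with $k$ elements.
\end{exam}

Here is the main theorem of~\cite{DP}, where it is Theorem 6.

\begin{thm}\label{largest}
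Let $p$ be a large enough prime, and let $k$ be the largest integer with
$k(k+1)/2\le p+1$, so that
\[
k=\left\lfloor\sqrt{2p+9/4}-1/2\right\rfloor
 =\left\lfloor\sqrt{2p}\right\rfloor-\delta(p),\qquad \delta(p)\in\{0,1\}.
\]
The maximal cardinality of a zero-free subset of $\zp$ is $k$. If $\aaa$ is
zero-free and has $k$ elements, then $d\cdot\aaa=\aaa'\cup\aaa''$ for some
non-zero $d\in\zp$, where
\begin{enumerate}
\item $\aaa'\subset[-2(1+\delta(p)),-1]_p$, \ $\aaa''\subset[1,p/2]_p$, \
$\aaa''\cap(-\aaa')=\emptyset$ and $\card(\aaa')\le1+\delta(p)$,
\item $\sum_{a\in\aaa'}|a|_p\le2(1+\delta(p))$ and
$\sum_{a\in\aaa''}|a|_p\le p-1+3\delta(p)$.
\end{enumerate}
\end{thm}

For sets of nearly maximal cardinality, fix a positive function $\psi$ with
limit $0$ at infinity, and consider the condition
\begin{equation}\label{xxl}
e(\aaa):=\left|\sqrt{2p}-\card(\aaa)\right|\le\psi(p)\sqrt p,
\quad\text{with $p$ large enough in terms of $\psi$.}
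\end{equation}
The next statement contains~\cite[Theorem 7]{DP}, in which the bound for
$\card(\aaa')$ is $O\big(\sqrt{e(\aaa)+2}\,\ln(e(\aaa)+2)\big)$.

\begin{thm}\label{near}
Let $\aaa\subset\zp$ be zero-free and satisfy~\eqref{xxl}. For some non-zero
$d\in\zp$ there is a partition $d\cdot\aaa=\aaa'\cup\aaa''$ such that
\begin{enumerate}
\item $\aaa''\subset[1,p/2]_p$ and $\sum_{a\in\aaa''}|a|_p\le p-1$,
\item $\aaa'\subset[-12e(\aaa),12e(\aaa)]_p$ and
$\card(\aaa')\le1+\sqrt{12e(\aaa)}$.
\end{enumerate}
\end{thm}

Each theorem follows in a few lines from the next proposition.

\begin{prop}\label{mainprop}
Let $\aaa\subset\zp$ be a zero-free set of $n$ elements which
satisfies~\eqref{xxl}. After multiplication of $\aaa$ by a suitable non-zero
residue, the following holds. Put
\[
s'=\sum_{a\in\aaa,\ \bar a<0}|a|_p,\qquad s''=\sum_{a\in\aaa,\ \bar a>0}|a|_p,
\]
and let $g$ be the number of integers in $[1,n/4]$ which are not of the form
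$|a|_p$ with $a\in\aaa$. Then
\begin{gather}
s'\le 2g+2,\qquad s''\le p-1+3g,\label{sums}\\
\frac{n(n+1)}2+\frac{2gn}3\le p+1.\label{size}
\end{gather}
\end{prop}

Besides Parseval's identity, we use one classical result.

\begin{thm}[Cauchy--Davenport]\label{CD}
If $p$ is prime and $X,Y$ are non-empty subsets of $\zp$, then
$|X+Y|\ge\min(p,|X|+|Y|-1)$.
\end{thm}

\begin{rem}\label{credit}
The function $\lambda$ of Section~\ref{secinc}, and its use with
Theorem~\ref{CD} in a greedy construction, go back to Erd\H os and
Heilbronn~\cite{EH} and Olson~\cite{O}. Almost invariant sets of subset sums,
and reduction modulo an element of the set, are central in the work of Conlon,
Fox and Pham~\cite{CFP}. Choosing a dilation by means of a large Fourier
coefficient is an idea of Freiman. Closest to Section~\ref{secinc} is the
argument of Liu~\cite{Liu}, who selects two almost invariant sets of subset
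sums and finds a progression in their sum by an inverse theorem of Tao and
Vu~\cite{TV}. The simplification here is that one such set does all the work:
its largest non-trivial Fourier coefficient gives the dilation, and an
averaging shows that it already contains a long interval, up to a few holes.

The passage to absolute values, combined with intervals of twice represented
sums, is used in~\cite[Sections 2 and 3]{HLZ}; here it replaces the table of
nineteen cases in~\cite{DP}. Proposition~\ref{dense} is a variant of results of
Lev~\cite{Lev} and of~\cite[Section 3]{NSV}, and the count~\eqref{count} below
also follows~\cite{NSV}.
\end{rem}

\section{Proof of Proposition~\ref{mainprop}}

We need one statement about residues and one about integers. The first is
known, with a smaller exceptional set, as a consequence of the theory of
Szemer\'edi and Vu (see~\cite[Section 2]{NSV}); we shall prove it directly.

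\begin{prop}\label{inc}
Let $p$ be a large enough prime and let $\aaa\subset\zp$ be incomplete, with
$|\aaa|\ge\sqrt p$. There are a non-zero $d\in\zp$ and a subset $\rrr$ of
$\aaa$ such that
\[
|\aaa\setminus\rrr|\ll\sqrt p/\ln p\qquad\text{and}\qquad
\sum_{a\in\rrr}|da|_p<p.
\]
\end{prop}

\begin{prop}\label{dense}
Let $n$ be a large enough integer and let $\bbb\subset[1,n^2/3]$ be a set of
integers with sum $T$. Suppose that $\bbb$ misses at most $n/100$ integers of
$[1,n]$, and exactly $g$ integers of $[1,n/4]$. Let $i\in\{1,2\}$ and
$u=2g+2i-1$. Then every integer of $[u,T-u]$ is the sum of at least $i$
different subsets of $\bbb$.
\end{prop}

Let us first derive Proposition~\ref{mainprop} from these two statements.

\begin{proof}[Proof of Proposition~\ref{mainprop}]
By~\eqref{xxl} we have $p=(1/2+o(1))n^2$. For $a_0\in\aaa$, the set
$\aaa\setminus\{a_0\}$ is incomplete, since $-a_0$ is not one of its subset
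sums. Apply Proposition~\ref{inc} to it and replace $\aaa$ by $\pm d\cdot\aaa$,
with the sign chosen so that $s'\le s''$. Now $\aaa$ has a subset $\rrr$ of
$r=n-o(n)$ elements with $\sum_{a\in\rrr}|a|_p<p$.

As $\aaa$ is zero-free, $\bbb=\{|a|_p:a\in\aaa\}$ consists of $n$ distinct
positive integers. Their sum is $T=s'+s''$, and each is less than
$p/2\le n^2/3$. If $j$ elements of $\rrr$ satisfy $|a|_p>n$, then, since
$n\ge r$,
\begin{equation}\label{count}
p>\sum_{x=1}^{r-j}x+\sum_{x=1}^{j}(r+x)\ge\frac{r^2}2+j^2 .
\end{equation}
So $j=o(n)$, and $\bbb$ misses at most $n-r+j=o(n)$ integers of $[1,n]$.
Proposition~\ref{dense} therefore applies to $\bbb$.

To a subset $\eee$ of $\bar\aaa$, associate the set
\[
\{x: x\in\eee,\ x>0\}\cup\{-x: x\in\bar\aaa\setminus\eee,\ x<0\}.
\]
This is a bijection onto the subsets of $\bbb$, and it increases every sum by
$s'$. Since $\aaa$ is zero-free, \emph{exactly one subset of $\bbb$ has sum
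$s'$, and none has sum $s'+p$.}

If $s'\ge2g+3$, then also $T-s'=s''\ge2g+3$, and Proposition~\ref{dense} gives
two subsets with sum $s'$. If $s''\ge p+2g+1$, then $s'+p$ lies in
$[2g+1,T-2g-1]$, and it gives a subset with sum $s'+p$. Hence $s'\le2g+2$ and
$s''\le p+2g$. Moreover $s''\ne p$, because $\aaa$ is zero-free, and
\eqref{sums} follows.

Finally, $\bbb$ is obtained from $\{1,\dots,n\}$ by replacing the missing
integers by integers larger than $n$. Each replacement increases the sum, and
$g$ of them increase it by at least $3n/4$. Thus
\[
\frac{n(n+1)}2+\frac{3gn}4\le T\le p+1+5g,
\]
which implies~\eqref{size} for $n\ge60$.
\end{proof}

The two remaining proofs use a familiar way of lengthening an interval
(see~\cite{G}). If $I$ is an interval of integers and $b$ is an integer with
$|b|\le\card(I)$, then
\begin{equation}\label{extend}
I\cup(I+b)\ \text{ is an interval of }\card(I)+|b|\text{ integers.}
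\end{equation}

\subsection{Proof of Proposition~\ref{inc}}\label{secinc}

Let $\aaa$ be as in Proposition~\ref{inc} and put
$h=\lfloor\sqrt p/\ln^2p\rfloor$. To a non-empty proper subset $S$ of $\zp$ we
attach
\[
V=\frac{|S|(p-|S|)}p\qquad\text{and}\qquad
\lambda(x)=|(S+x)\setminus S|\quad(x\in\zp).
\]
Note that $0<V\le\min(|S|,p/4)$. Since $2\lambda(x)$ is the cardinality of the
symmetric difference of $S$ and $S+x$, we have
\begin{equation}\label{subadd}
\lambda(-x)=\lambda(x),\qquad\lambda(x+y)\le\lambda(x)+\lambda(y).
\end{equation}

\begin{lem}\label{greedy}
There is a partition $\aaa=\ccc\cup\rrr$, with $|\ccc|\ll\sqrt p/\ln p$, such
that for $S=\ccc^*$ we have
\begin{equation}\label{almost}
\lambda(a)\le\frac V{2h}\qquad\text{for all }a\in\rrr.
\end{equation}
\end{lem}

\begin{proof}
Start from $\ccc=\emptyset$, and move elements $a$ which violate~\eqref{almost}
into $\ccc$, one at a time, as long as there are any. Such a move replaces $S$
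by $S\cup(S+a)$, which is still a proper subset because $\aaa$ is incomplete.
It multiplies the ratio $|S|/(p-|S|)$ by
\[
\frac{1+\lambda(a)/|S|}{1-\lambda(a)/(p-|S|)}
\ge1+\frac{\lambda(a)}{|S|}+\frac{\lambda(a)}{p-|S|}
=1+\frac{\lambda(a)}V>1+\frac1{2h}.
\]
This ratio stays between $1/p$ and $p$, so there are $O(h\ln p)$ moves.
\end{proof}

From now on $\ccc$, $\rrr$ and $S$ are those of Lemma~\ref{greedy}. In
particular $|\rrr|\ge\sqrt p/2$.

\begin{lem}\label{fourier}
There is a non-zero $t\in\zp$ such that $|ta|_p\ll\sqrt p\,\ln^3p$ for all
$a\in\rrr$.
\end{lem}

\begin{proof}
Let $X=\rrr+\dots+\rrr$, with $h$ summands. Theorem~\ref{CD} gives
$|X|\ge\min(p,h(|\rrr|-1))\gg p/\ln^2p$, and by~\eqref{subadd}
and~\eqref{almost} we have $\lambda(x)\le V/2$ on $X$.

Put $\omega=\exp(2\pi\mathrm{i}/p)$, $\widehat S(t)=\sum_{s\in S}\omega^{ts}$
and $M=\max_{t\ne0}|\widehat S(t)|$. For every $x$,
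\[
V-\lambda(x)=|S\cap(S+x)|-\frac{|S|^2}p
=\frac1p\sum_{t\ne0}|\widehat S(t)|^2\omega^{tx}.
\]
Parseval's identity, followed by the case $x=0$ of this formula, yields
\[
\frac{|X|V^2}4\le\sum_{x\in\zp}(V-\lambda(x))^2
=\frac1p\sum_{t\ne0}|\widehat S(t)|^4\le M^2V.
\]
As $V\le p/4$, we get $M^2\ge|X|V^2/p$, so that $M\gg V/\ln p$. Choose $t\ne0$
with $|\widehat S(t)|=M$. For $a\in\rrr$,
\[
\frac{4|ta|_p}p\,M\le|\omega^{ta}-1|\,M
=\Big|\sum_{s\in S+a}\omega^{ts}-\sum_{s\in S}\omega^{ts}\Big|
\le2\lambda(a)\le\frac Vh .
\]
Hence $|ta|_p\ll(p\ln p)/h\ll\sqrt p\,\ln^3p$.
\end{proof}

The next lemma comes from the usual bound for the diameter of a graph in terms
of its minimal degree.

\begin{lem}\label{diam}
Let $\ddd$ be a finite set of integers with greatest common divisor $1$, and
let $L=\max_{b\in\ddd}|b|$. Every integer $x\in[0,2L]$ is a sum of
$O(L/|\ddd|)$ elements of $\ddd\cup(-\ddd)$, repetitions being allowed.
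\end{lem}

\begin{proof}
Join each $v\in\Z/L\Z$ to $v\pm b$, for all $b\in\ddd$. This graph is
connected. A class modulo $L$ contains at most three elements of $\ddd$, so
every ball of radius $1$ has at least $|\ddd|/3$ vertices. Let $v_0,\dots,v_j$
be a shortest path from $0$ to the class of $x$. The balls of radius $1$ around
$v_0,v_3,v_6,\dots$ are disjoint, whence $j\le9L/|\ddd|$. The path gives
$x=y+mL$, where $y$ is a sum of $j$ elements of $\ddd\cup(-\ddd)$ and $m$ is an
integer, necessarily with $|m|\le j+2$. As $\pm L\in\ddd\cup(-\ddd)$, at most
$2j+2$ terms are needed, and this is $O(L/|\ddd|)$ because $|\ddd|\le3L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inc}]
Let $q$ be the greatest common divisor of the integers $\overline{ta}$,
$a\in\rrr$, with $t$ as in Lemma~\ref{fourier}. Multiply $\aaa$, $\ccc$, $\rrr$
and $S$ by $d=tq^{-1}\in\zp$. This preserves~\eqref{almost}, and now
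$\bar\rrr$ has greatest common divisor $1$ and
$L:=\max_{a\in\rrr}|a|_p\ll\sqrt p\,\ln^3p$. From Lemma~\ref{diam},
\eqref{subadd} and~\eqref{almost} we get
\[
\sum_{x=0}^{2L}\lambda(x)\ll L\cdot\frac L{|\rrr|}\cdot\frac{|S|}h\ll|S|\ln^8p .
\]
The left hand side counts the pairs $(s,x)$ with $s\in S$, $0\le x\le2L$ and
$s+x\notin S$. So, for some $s\in S$, the set of holes
\[
H=\{x\in[0,2L]\cap\Z: s+x\notin S\}
\]
has $O(\ln^8p)$ elements. Then $|H|^2<|\rrr|$, and we may pick $b\in\rrr$ such
that $\bar b$ is not a difference of two holes.

There are at least $L+1$ consecutive integers $x$ for which $x$ and $x-\bar b$
both lie in $[0,2L]$. For each of them, one of $x$ and $x-\bar b$ is not a
hole, so that $s+x$ belongs to $S\cup(S+b)=(\ccc\cup\{b\})^*$. Now adjoin the
other elements of $\rrr$ one by one. By~\eqref{extend}, $\aaa^*$ contains the
image of an interval of at least
\[
L+1+\sum_{a\in\rrr\setminus\{b\}}|a|_p>\sum_{a\in\rrr}|a|_p
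\]
integers. Since $\aaa$ is incomplete, this interval has fewer than $p$
elements.
\end{proof}

\subsection{Proof of Proposition~\ref{dense}}

Say that a set \emph{covers} an interval if each integer of the interval is the
sum of at least $i$ of its subsets. If a set covers $I$, then after the
adjunction of a new element $b$ it covers $I\cup(I+b)$. Let
$\bbb_0=\bbb\cap[1,n]$ and $\bbb_1=\bbb\cap[1,2n/3]$, with sums $T_0$ and $T_1$.
For large $n$,
\[
T_0\ge0.49n^2,\qquad T_1\le\tfrac29n^2+O(n)\le T_0/2,\qquad u\le n/50+3.
\]

We first check that $\bbb_1$ covers $[u,5n/4]$. If $u\le m\le n/4$, the set
$\{m\}$ and the pairs $\{x,m-x\}$ with $1\le x<m/2$ are
$\lceil m/2\rceil\ge g+i$ disjoint subsets of $[1,n/4]$ with sum $m$. At most
$g$ of them fail to lie in $\bbb_1$. If $n/4<m\le5n/4$, there are at least
$n/24-1$ disjoint pairs in $[1,2n/3]$ with sum $m$, and at most $n/100$ of them
fail to lie in $\bbb_1$.

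The interval $[u,5n/4]$ contains more than $n$ integers. Adjoining the elements
of $\bbb_0\setminus\bbb_1$ and using~\eqref{extend}, we see that $\bbb_0$
covers $[u,T_0-T_1]$, and in particular $[u,T_0/2]$. By passing to
complementary subsets, $\bbb_0$ covers $[u,T_0-u]$. This interval contains more
than $n^2/3$ integers, so~\eqref{extend} allows us to adjoin all the remaining
elements of $\bbb$. Thus $\bbb$ covers $[u,T-u]$. \qed

\section{Proof of Theorem~\ref{largest}}

The definition of $k$ gives $k^2\le2p<(k+2)^2$. Hence $\delta(p)\in\{0,1\}$,
and sets of $k$ or $k+1$ elements satisfy~\eqref{xxl} with $\psi(p)=2/\sqrt p$.
By~\eqref{size} there is no zero-free set of $k+1$ elements, and so no larger
one. Example~\ref{exam} provides one of $k$ elements.

Let $\aaa$ be zero-free with $k$ elements, dilated as in
Proposition~\ref{mainprop}. By~\eqref{size},
\[
\frac{2gk}3\le p+1-\frac{k(k+1)}2 .
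\]
The right hand side is less than $k+1$ by the maximality of $k$, so $g\le1$. If
$\delta(p)=0$, then $2p<(k+1)^2$, the right hand side is less than $(k+3)/2$,
and so $g=0$. Thus $g\le\delta(p)$.

Let $\aaa'$ and $\aaa''$ consist of the $a\in\aaa$ with $\bar a<0$ and
$\bar a>0$ respectively. Then~\eqref{sums} gives~(ii), and with it the
inclusions in~(i). Two distinct positive integers add up to at least $3$, and
three to at least $6$, so $\card(\aaa')\le1+\delta(p)$. Lastly
$\aaa''\cap(-\aaa')=\emptyset$ because $\aaa$ is zero-free. \qed

\section{Proof of Theorem~\ref{near}}

Dilate $\aaa$ as in Proposition~\ref{mainprop}. Inequality~\eqref{size} gives
$2p-n^2\ge(g+1)(n-2)$, while $\sqrt{2p}+n\le3(n-2)$ by~\eqref{xxl}. Dividing,
we obtain
\[
g+1\le3e(\aaa).
\]
In particular $g=o(n)$, so the $g+1$ integers of $[3g+3,4g+3]$ lie in
$[1,n/4]$. One of them is therefore $|b|_p$ for some $b\in\aaa$. Since
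$|b|_p>2g+2\ge s'$, we have $\bar b>0$.

Let $\aaa'$ consist of $b$ and of the $a\in\aaa$ with $\bar a<0$, and let
$\aaa''=\aaa\setminus\aaa'$. By~\eqref{sums},
$\sum_{a\in\aaa''}|a|_p=s''-\bar b\le p-1$, which proves~(i). Every $a\in\aaa'$
satisfies $|a|_p\le4g+3\le12e(\aaa)$. Finally, the number $\nu$ of negative
elements of $\bar\aaa$ satisfies $\nu^2\le2s'\le4(g+1)\le12e(\aaa)$, which
proves~(ii). \qed

\end{document}
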